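\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\rpsd}{\mathrm{rank}_{psd}}

\begin{document}
\title{\textbf{Positive semidefinite rank and the permutahedron}}
\author{Claude}
\date{Autonomous unpublished manuscript}
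\maketitle

\begin{abstract}
The smallest linear lift of the permutahedron of order $n$ has size $\Theta(n\log n)$. We show that semidefinite lifts can be asymptotically smaller: the permutahedron has positive semidefinite rank $O(n\log n/\log\log n)$. For a product of at least $n^{\varepsilon}$ such permutahedra, the positive semidefinite rank is within a constant factor of the dimension. Our proofs combine a multiscale expansion of the distance on the line with dense graphs built from large induced matchings.
\end{abstract}

\section{Introduction}

A polytope with exponentially many facets can be the projection of a convex set with a short description. If this set is a polyhedron with $K$ facets, it is called a linear lift of size $K$. If it is an affine slice of the cone $\mathcal S^K_+$ of real $K\times K$ positive semidefinite matrices, it is called a semidefinite lift of size $K$. Both kinds of lifts correspond to matrix factorizations.

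\begin{definition}
The {\em positive semidefinite (psd) rank} $\rpsd(F)$ of a nonnegative matrix $F$ is the least $K$ such that $F_{xy}=\mathrm{trace}(A_xB_y)$ for some $A_x,B_y\in\mathcal S^K_+$. Allowing only diagonal factors gives the {\em nonnegative rank} $\rank_+(F)$. The psd rank and the nonnegative rank of a polytope are those of its slack matrix.
\end{definition}

The smallest size of a linear lift of a polytope is its nonnegative rank~\cite{Yannakakis}, and the smallest size of a semidefinite lift is its psd rank~\cite{FMPTW,GPT}. The properties of psd rank are surveyed in~\cite{FGPRT}, and super-polynomial lower bounds were proved in~\cite{LRS}. Kubjas, Robeva and Robinson~\cite{KRR} studied the matrices of given psd rank by nesting spectrahedra between polytopes. One of the motivations for this line of work is to find out when semidefinite lifts are smaller than linear ones. An asymptotic gap is known, for example, for certain cyclic polytopes~\cite{FSP}.

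In this paper we consider the {\em permutahedron} $\Pi_n$, the convex hull of the permutations of $(1,\dots,n)$. Goemans~\cite{Goemans} proved that $\rank_+(\Pi_n)=\Theta(n\log n)$. His upper bound comes from sorting networks. His lower bound holds because a polytope with $v$ vertices has nonnegative rank at least $\log v$. For psd rank, Fawzi and Safey El Din~\cite{FS} proved the lower bound $\sqrt{\log v}$ and asked whether it can be raised to $\log v$ for polytopes.

The order $n\log n$ is known to be optimal for two restricted classes of semidefinite lifts of $\Pi_n$: those with diagonal blocks of bounded size~\cite[Section~5]{FS}, and those whose vertex factors have bounded rank~\cite{Bhardwaj}. For unrestricted lifts, Bhardwaj~\cite{Bhardwaj} proved $\rpsd(\Pi_n)\geq n+\log_3n-O(1)$ and asked whether size $o(n\log n)$ is possible~\cite[Problem~P1]{Bhardwaj}.

Our main result, Theorem~\ref{thm:main}, answers this question. It states that
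$$\rpsd(\Pi_n)=O\Big(\frac{n\log n}{\log\log n}\Big).$$
Thus $\Pi_n$ has an exact semidefinite lift that is asymptotically smaller than every linear lift. Since $\Pi_n$ has $n!$ vertices, the question of Fawzi and Safey El Din has a negative answer, even up to a constant factor. We do not determine the order of $\rpsd(\Pi_n)$. We do determine it for products: by Corollary~\ref{cor:products}, a product of $m\geq n^\varepsilon$ copies of $\Pi_n$ has psd rank $\Theta_\varepsilon(mn)$, whereas its nonnegative rank is $\Theta(mn\log n)$.

Our results are based on writing the slacks of $\Pi_n$ as weighted sums of squares whose weights are distances on the line. This is explained in Section~\ref{sec:prelim}. In Section~\ref{sec:products}, we show that many such sums can share most of the coordinates of one psd factorization. Sharing introduces errors, which we cancel exactly. The longest-range errors are cancelled with a variant of the dense Ruzsa--Szemer\'edi graphs of Alon, Moitra and Sudakov~\cite{AMS}. In Section~\ref{sec:main}, we split a single permutahedron into many smaller problems. A shallow network does this for almost all coordinates, and a separate psd factorization takes care of the rest.

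\section{Preliminaries}\label{sec:prelim}

Logarithms are to base two unless indicated otherwise. We write $[n]=\{1,\dots,n\}$ and $a_+=\max(a,0)$, and we denote standard basis vectors by $\e_i$. A {\em half-integer} is an element of $\Z+\frac12$. Constants implicit in $O(\cdot)$ are absolute.

\subsection{Bounds}\label{sec:bounds}

A psd matrix is a sum of matrices $vv^T$. Hence $\rpsd(F)\leq K$ if and only if we can assign a psd quadratic form $Q_x$ on $\R^K$ to each row, and a finite list $V_y$ of vectors in $\R^K$ to each column, so that
$$F_{xy}=\sum_{v\in V_y}Q_x(v).$$
All our factorizations are given in this form. We use the following elementary facts without further comment.
\begin{itemize}
\item The psd rank is at most the nonnegative rank.
\item It is subadditive under sums of matrices and under concatenation of columns.
\item It does not increase if we pass to a submatrix, or if we adjoin nonnegative combinations of rows or of columns.
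\end{itemize}
In addition, the psd rank of a polytope is greater than its dimension~\cite{GRT}.

\subsection{The slack matrix}

The slack matrix of $\Pi_n$ has a row for each permutation $\sigma$ and a column for each set $\emptyset\neq S\subsetneq[n]$. Its entries are $\sum_{i\in S}\sigma(i)-\binom{|S|+1}2$. For $x,k\in\R$ and $s\in\{0,1\}$, define
\begin{equation}\label{eq:phi}
\varphi(x;s,k)=(x-k)s+(k-x)_+=|k-x|\,\big(s-\one[x<k]\big)^2 .
\end{equation}
Put $x_i=\sigma(i)-\frac12$, $s_i=\one[i\in S]$ and $k=|S|$. Then $\sum_i(k-x_i)_+=k^2/2$, and so
\begin{equation}\label{eq:slack}
\sum_{i\in S}\sigma(i)-\binom{k+1}2=\sum_{i=1}^n\varphi(x_i;s_i,k).
\end{equation}
We call the indices in such a sum {\em wires}. Each wire carries a {\em value} $x_i$, which depends only on the row, and a {\em bit} $s_i$, which depends only on the column. Moving a value towards $k$ leaves a simple remainder:
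\begin{equation}\label{eq:move}
\varphi(x;s,k)-\varphi(x';s,k)=\begin{cases}(x'-x)(1-s)&\text{if }x\leq x'\leq k,\\ (x-x')s&\text{if }k\leq x'\leq x.\end{cases}
\end{equation}

\subsection{Sorting networks}

A {\em comparator} acts on two wires $v,w$. It puts the smaller value and the larger bit on one of them, and the larger value and the smaller bit on the other. This decreases $\varphi(x_v;s_v,k)+\varphi(x_w;s_w,k)$ by
\begin{equation}\label{eq:comparator}
(x_w-x_v)_+(1-s_v)s_w+(x_v-x_w)_+\,s_v(1-s_w),
\end{equation}
which has nonnegative rank at most two. Once the wires in~\eqref{eq:slack} are sorted, the sum is zero. This is Goemans' construction in the language of factorizations; see also~\cite{Szusterman}.

One can sort $b$ wires with $O(b\log b)$ comparators~\cite{AKS}. If $b$ is a power of two, one can also sort them with at most $\log^2b$ layers, each consisting of $b/2$ disjoint comparators~\cite{Batcher}.

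\subsection{Random matrices}

We need two consequences of standard estimates.

\begin{lemma}\label{lem:rotations}
Let $M\geq 4$ and let $\mathcal U$ be a set of at most $M^2$ unit vectors in $\R^D$. There are orthogonal matrices $O_1,\dots,O_D$ such that, for all $a_1,\dots,a_D\in\mathcal U$ and all $\xi\in\R^D$,
$$\Big\|\sum_{i}\xi_iO_ia_i\Big\|^2\leq O(\log M)\,\|\xi\|^2 .$$
\end{lemma}

\begin{proof}
Choose the $O_i$ independently from the Haar measure. For fixed $a_1,\dots,a_D$, the vectors $O_ia_i$ are independent and uniform on the sphere. By~\cite[Theorem~5.39]{Vershynin}, the matrix they form has norm greater than $C+t$ with probability at most $2\exp(-cDt^2)$, where $c,C>0$ are absolute constants. Take $t$ to be a large multiple of $\sqrt{\log M}$ and sum over the at most $M^{2D}$ choices of the $a_i$.
\end{proof}

\begin{lemma}[Theorem~5.65 in~\cite{Vershynin}]\label{lem:rip}
There is a constant $C$ with the following property. Let $J\geq2$, and let $u_1,\dots,u_J$ be independent uniformly random vectors in $\{\pm h^{-1/2}\}^h$. Let $t\geq1$ and $0<\delta<1$, and suppose that $h\geq C\delta^{-2}t\log J$. Then, with probability greater than $\frac12$, the Gram matrix of every set of at most $t$ of these vectors is within $\delta$ of the identity in operator norm.
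\end{lemma}

\section{Products of permutahedra}\label{sec:products}

In this section we factor many sums of the form~\eqref{eq:slack} at once. Fix an integer $R\geq1$ and a power of two $\Lambda=2^d$, and put
\begin{equation}\label{eq:parameters}
M=\Lambda^R,\qquad N=\Lambda^{24},\qquad\text{where }\Lambda\geq C_0\,8^R .
\end{equation}
Here $C_0$ is a large absolute constant. It is chosen so that $d\,4^R\leq\Lambda$, and so that each of the finitely many polynomials in $R$ and $d$ that occur below is at most $\Lambda$. This is possible since $R\leq d$. Note that $\log M=Rd$.

We consider $N$ {\em instances}, each with the set of wires $W=[M/2]$. At first we restrict the numbers $x$ and $k$ to the sets
$$\sK=\Big\{\sum_{r=0}^{R-1}k_r\Lambda^r:\ k_r\in\{2,\dots,\Lambda/2+1\}\Big\},\qquad \sX=\Big\{k\pm\tfrac12:k\in\sK\Big\}.$$
For $z\in\sK\cup\sX$, let $z_0,\dots,z_{R-1}$ be the base-$\Lambda$ digits of $\lfloor z\rfloor$. They all lie between $1$ and $\Lambda-2$. Let $\tau_r(z)$ be the fractional part of $z/\Lambda^r$. For $x\in\sX$ and $k\in\sK$, put
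$$E_{r,p}=E_{r,p}(x,k)=\one[\,k_j=x_j\text{ for all }r\leq j<p\,].$$
In this section a single subscript on $x$ always denotes a digit. The value on wire $i$ of instance $g$ is denoted by $x^{g,i}$.

\begin{definition}
Let $w$ be a function on $\sX\times\sK$. The matrix $F_w$ has rows indexed by the arrays $(x^{g,i})\in\sX^{[N]\times W}$ and columns indexed by $(g,s,k)\in[N]\times\{0,1\}^W\times\sK$. Its entries are
$$\sum_{i\in W}w(x^{g,i},k)\,y_i^2,\qquad\text{where } y_i=s_i-\one[x^{g,i}<k].$$
The {\em cost} of $w$ is $\rpsd(F_w)/(NM)$.
\end{definition}

Cost is subadditive. By~\eqref{eq:phi}, our goal is to bound the cost of $|k-x|$. We construct three families of functions of small cost, and then write $|k-x|$ as a sum of members of these families.

In each construction, the coordinates are divided into {\em private} blocks, which belong to one wire of one instance, {\em shared} blocks, and {\em markers}. All entries of a vector that are not specified are zero. The position of the nonzero marker records part of the column index. Therefore any function of this part and of the row is a linear function of the vector, with coefficients that depend only on the row.

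\subsection{Squared distances}

\begin{lemma}\label{lem:distance}
For any maps $u:\sK\to\R^D$ and $u':\sX\to\R^D$, the function $\|u(k)-u'(x)\|^2$ has cost at most $2+D/N$.
\end{lemma}

\begin{proof}
The column $(g,s,k)$ gets one vector. It has the entry $1$ at the marker $(g,k)$. For each $i\in W$, it has the entry $s_i$ at the private coordinate $(g,i)$ and the entry $s_iu(k)$ in the shared block $i$. The dimension is at most $2NM+DM$.

Fix a row. Using the markers, we apply a linear map that replaces $s_i$ by $y_i$ everywhere. From the shared block $i$ we then subtract, for each $g'\in[N]$, the private coordinate $(g',i)$ times $u'(x^{g',i})$. This defines a linear map $Z_i$. Its value on the vector of $(g,s,k)$ is $y_i(u(k)-u'(x^{g,i}))$. The psd form $\sum_i\|Z_i\|^2$ gives the required entries.
\end{proof}

\begin{example}\rm
Let $v\in\R^n$ have $m$ distinct entries, and let $P$ be the convex hull of its permutations. The slacks of $P$ have the form $\sum_i\varphi(x_i;s_i,k)$, where $k$ is the $|S|$-th smallest entry of $v$. The distances between $m$ points on a line are squared Euclidean distances in $\R^m$. Split the wires into $\lceil\sqrt n\rceil$ instances and use the construction above. This gives $\rpsd(P)\leq n+2m\lceil\sqrt n\rceil$, which is $O(n)$ for $m\leq\sqrt n$.
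\end{example}

For the function $|k-x|$, the dimension $D$ is too large to use Lemma~\ref{lem:distance} directly. We will apply the lemma to a version of $|k-x|$ in which each digit interacts only with a few neighboring digits. The next two families correct the resulting error.

\subsection{Corrections at short range}

For $\tau\in[0,1]$, define the unit vector
$$\theta(\tau)=\big(1-\tau,\ \tau,\ \sqrt{2\tau(1-\tau)}\big)\in\R^3 .$$
Every affine function of $\tau$, including the constant $1$, is a linear function of $\theta(\tau)$.

\begin{lemma}\label{lem:short}
Let $1\leq r<P\leq\min(R,2r+24)$ and write $\kappa(z)=(z_r,\dots,z_{P-1})$. Let $\omega$ and $\eta_r,\dots,\eta_{P-1}$ be positive. For $r\leq p<P$, let
$$f_p(x,k)=(1-\tau_r(k))\,f_p^1(x,\kappa(k))+\tau_r(k)\,f_p^2(x,\kappa(k)).$$
Suppose that, for all $x\in\sX$ and $a\in\{1,2\}$, we have $f_p^a(x,\kappa)=0$ whenever $\kappa_p=x_p$, and
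\begin{equation}\label{eq:shortbound}
\sum_\kappa f^a_p(x,\kappa)^2\leq\omega\eta_p/\Lambda .
\end{equation}
Then the following function has cost $O(R)$:
$$w=2\omega(1-E_{r,P})+\sum_{p=r}^{P-1}\big(\eta_p(k_p-x_p)^2+f_p\big).$$
\end{lemma}

\begin{proof}
Put $L=\Lambda^r$ and $D=NL$. There are $\Lambda^{P-r}\leq D$ digit strings $\kappa$, and we use them to index coordinates of $\R^D$. Define $c_p^a(x)\in\R^D$ to have the entry $f_p^a(x,\kappa)/(\kappa_p-x_p)$ at each $\kappa$ with $\kappa_p\neq x_p$, and zeros elsewhere. Then $\|c_p^a(x)\|^2\leq\omega\eta_p/\Lambda$. There are at most $2RM\leq M^2$ such vectors. Apply Lemma~\ref{lem:rotations} to their directions, and index the resulting matrices as $O_{g,j}$ with $(g,j)\in[N]\times[L]$.

Identify $W$ with $[L]\times[M/(2L)]$. The column $(g,s,k)$ gets one vector for each $j\in[L]$. Put $\beta=\lfloor k/L\rfloor$ and $\theta=\theta(\tau_r(k))$. The $j$-th vector has the following entries, where $i=(j,h)$ and $h$ runs over $[M/(2L)]$:
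\begin{center}
\begin{tabular}{ll}
in the marker block $(g,j,\beta)$: & $\theta$,\\
in the private block $(g,i)$: & $s_i\,(\theta,k_r,\dots,k_{P-1})$,\\
in the shared block $h$: & $s_i\,(O_{g,j}\e_{\kappa(k)})\otimes\theta$.
\end{tabular}
\end{center}
The three kinds of blocks have total dimensions at most $3NM$, $(R+3)NM$ and $3NM$.

Fix a row. The string $\kappa(k)$ is determined by $\beta$. Hence the markers allow us to apply a linear map that replaces $s_i$ everywhere by
$$\tilde y_i=s_i-\one[x^{g,i}<\beta L].$$
After this map, the private block $(g,i)$ provides linear functions $H_{g,i,p}$ for $r\leq p<P$. They take the value $\tilde y_i(k_p-x^{g,i}_p)$ on the vectors that use this block, and they vanish on all other column vectors.

From the shared block $h$ we subtract, for all $g$ and all $i=(j,h)$, the tensor product of $O_{g,j}\e_{\kappa(x^{g,i})}$ with the first three coordinates of the private block $(g,i)$. This defines a linear map $Z_h=(Z_h^1,Z_h^2,Z_h^3)$ to $\R^D\otimes\R^3$. On the $j$-th vector of $(g,s,k)$, its value is
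$$\tilde y_i\,O_{g,j}\big(\e_{\kappa(k)}-\e_{\kappa(x^{g,i})}\big)\otimes\theta,\qquad i=(j,h).$$
The quadratic form of the row is the sum over $h$ of
\begin{equation}\label{eq:shortform}
\omega\|Z_h\|^2+\sum_{g,j,p}\eta_pH_{g,i,p}^2+\sum_{a=1}^2\langle Z_h^a,Y_h^a\rangle,\qquad\text{where } Y_h^a=\sum_{g,j,p}H_{g,i,p}\,O_{g,j}\,c_p^a(x^{g,i})
\end{equation}
and $i=(j,h)$. By Lemma~\ref{lem:rotations} and the Cauchy--Schwarz inequality in $p$,
$$\|Y_h^1\|^2+\|Y_h^2\|^2\leq O(R\log M)\,\frac{\omega}{\Lambda}\sum_{g,j,p}\eta_pH_{g,i,p}^2\leq4\omega\sum_{g,j,p}\eta_pH_{g,i,p}^2 .$$
Therefore~\eqref{eq:shortform} is psd.

The vectors $c_p^a(x)$ vanish at the coordinate $\kappa(x)$. Hence the value of~\eqref{eq:shortform} on the $j$-th vector of $(g,s,k)$ is $w(x^{g,i},k)\,\tilde y_i^2$. If $\lfloor x^{g,i}/L\rfloor\neq\beta$, then $\tilde y_i=y_i$. Otherwise $\kappa(x^{g,i})=\kappa(k)$, and so $w(x^{g,i},k)=0$. Summing over $h$ and $j$ gives the entry of $F_w$.
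\end{proof}

\subsection{Corrections at long range}

Lemma~\ref{lem:short} links the digit $r$ only to digits below $2r+24$. To go further we use induced matchings. The next lemma is a variant of the first construction in~\cite{AMS}, which builds on~\cite{FL}. Both go back to the convexity argument of Behrend~\cite{Behrend} and its use by Ruzsa and Szemer\'edi~\cite{RS}.

Let $\Gamma=\{0,\dots,2^R-1\}^d$, so that $|\Gamma|=M$.

\begin{lemma}\label{lem:matchings}
There are maps $\lambda$ and $q$ on $\Gamma\times\Gamma$, taking at most $4^R$ and $M\Lambda^6$ values respectively, such that
$$q(a,\kappa)=q(a',\kappa')\ \text{ and }\ \lambda(a,\kappa)=\lambda(a,\kappa')\quad\Longrightarrow\quad(a,\kappa)=(a',\kappa').$$
In particular, $q(\cdot,\kappa)$ is injective for every $\kappa$.
\end{lemma}

\begin{proof}
An integer vector $\delta$ with $\|\delta\|^2<2d$ has $\ell_1$-norm less than $2d$. There are at most $2^d\binom{3d}d\leq\Lambda^4$ such vectors, including zero. Hence there is a greedy coloring $\chi$ of $\Gamma$ with at most $\Lambda^4$ colors in which distinct points of the same color have squared distance at least $2d$. Put
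$$\lambda(a,\kappa)=\big\lfloor\langle a,\kappa\rangle/d\big\rfloor,\qquad q(a,\kappa)=\big(a+\kappa,\ \chi(a),\ \|a\|^2\big).$$
Then $0\leq\lambda<4^R$, and $q$ takes at most $2^dM\cdot\Lambda^4\cdot d\,4^R\leq M\Lambda^6$ values.

Suppose that $q(a,\kappa)=q(a',\kappa')$ and that $\delta=a-a'=\kappa'-\kappa$ is nonzero. From $\|a\|^2=\|a-\delta\|^2$ we obtain
$$\langle a,\kappa'\rangle-\langle a,\kappa\rangle=\langle a,\delta\rangle=\tfrac12\|\delta\|^2\geq d .$$
Thus $\lambda(a,\kappa')\neq\lambda(a,\kappa)$.
\end{proof}

We use $T=3R$ copies of this structure, so that no value of $q$ is needed by too many wires.

\begin{lemma}\label{lem:hall}
There are injections $\pi_1,\dots,\pi_T:W\to\Gamma$ with the following property. For every choice of $\kappa_i\in\Gamma$ for $i\in W$, there are $t_i\in[T]$ such that the map
$$i\mapsto\big(t_i,\ q(\pi_{t_i}(i),\kappa_i)\big)$$
takes each value at most $\Lambda$ times.
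\end{lemma}

\begin{proof}
Choose the injections independently and uniformly at random. Call the $T$ pairs $(t,q(\pi_t(i),\kappa))$ the {\em slots} of $(i,\kappa)$. The number of possible slots is at most $TM\Lambda^6\leq M^8$. We say that a set $Y$ of slots {\em traps} the wire $i$ if it contains all slots of $(i,\kappa)$ for some $\kappa$. If the property fails, then by Hall's theorem some set $Y$ of size $y\geq1$ traps more than $\Lambda y$ wires. In particular, $y<M/(2\Lambda)$.

Fix a set $Y$ of such a size and a wire $i$, and condition on the images of all other wires. The points $\pi_t(i)$ are then independent, and each is uniform on at least $M/2$ elements of $\Gamma$. Since $q(\cdot,\kappa)$ is injective, $Y$ traps $i$ with conditional probability at most
$$M(2y/M)^T\leq M\Lambda^{-3R}=M^{-2}.$$
Summing over $Y$ and over sets of $\Lambda y$ wires, the probability of failure is at most
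$$\sum_{y\geq1}M^{8y}M^{\Lambda y}M^{-2\Lambda y}<1 .$$
\end{proof}

\begin{lemma}\label{lem:long}
Let $0\leq r<p<R$ and $\omega,\eta>0$. For $k\in\sK$, let $u(k)\in\R^{3\Lambda^2}$ be a unit vector. For $x\in\sX$, let $c(x)\in\R^{3\Lambda^2}$ satisfy $\|c(x)\|^2\leq\omega\eta/\Lambda^{10}$. Then the following function has cost $O(R\,4^R)$:
$$w=\omega+\eta(k_p-x_p)^2+E_{r+1,p}\,(k_p-x_p)\,\langle c(x),u(k)\rangle .$$
\end{lemma}

\begin{proof}
There are at most $M$ strings $(z_{r+1},\dots,z_{p-1})$. Encode them by distinct points $\kappa(z)\in\Gamma$. Divide the instances into batches of size $\Lambda^8$, and let $\bar g$ denote the batch of $g$.

The column $(g,s,k)$ gets one vector. It has the following entries, where $i$ runs over $W$ and $t$ runs over $[T]$:
\begin{center}
\begin{tabular}{ll}
at the marker $(g,k)$: & $1$,\\
in the private block $\big(g,i,t,\lambda(\pi_t(i),\kappa(k))\big)$: & $s_i\,(1,k_p)$,\\
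in the shared block $\big(\bar g,t,q(\pi_t(i),\kappa(k))\big)$: & $s_i\,u(k)$.
\end{tabular}
\end{center}
The shared blocks listed here are distinct by Lemma~\ref{lem:matchings}. There are at most $NM$ markers. The private blocks have total dimension at most $T4^RNM$, and the shared blocks have total dimension at most
$$(N/\Lambda^8)\cdot T\cdot M\Lambda^6\cdot3\Lambda^2=3TNM .$$

Fix a row, and use the markers to replace $s_i$ by $y_i$ everywhere. Denote the resulting shared blocks by $Z_{\bar g,t,q}$. Let $H_{g,i,t,l}$ be the second coordinate of the private block $(g,i,t,l)$ minus $x^{g,i}_p$ times its first coordinate.

For each instance $g$, apply Lemma~\ref{lem:hall} to $\kappa_i=\kappa(x^{g,i})$. With $t=t_i$, put
$$H^*_{g,i}=H_{g,i,t,\lambda(\pi_t(i),\kappa_i)},\qquad Z^*_{g,i}=Z_{\bar g,t,q(\pi_t(i),\kappa_i)} .$$
The quadratic form of the row is
\begin{equation}\label{eq:longform}
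\frac\omega T\|Z\|^2+\frac\eta T\|H\|^2+\sum_{g,i}H^*_{g,i}\,\big\langle c(x^{g,i}),Z^*_{g,i}\big\rangle .
\end{equation}
Each coordinate of $H$ occurs at most once in the last sum, and each block of $Z$ occurs at most $\Lambda^9$ times. By the Cauchy--Schwarz inequality, that sum has absolute value at most $\sqrt{\omega\eta/\Lambda}\,\|H\|\,\|Z\|$. Since $\Lambda\geq T^2$, the form is psd.

We evaluate~\eqref{eq:longform} on the vector of $(g,s,k)$. The first two terms give
$$\sum_i\big(\omega+\eta(k_p-x^{g,i}_p)^2\big)y_i^2 .$$
In the last sum, only the instance $g$ contributes. Suppose that the term of the wire $i$ is nonzero, and let $t=t_i$. Since $H^*_{g,i}\neq0$, we have $\lambda(\pi_t(i),\kappa_i)=\lambda(\pi_t(i),\kappa(k))$. Since $Z^*_{g,i}\neq0$, we have $q(\pi_t(i),\kappa_i)=q(\pi_t(i'),\kappa(k))$ for some wire $i'$. Lemma~\ref{lem:matchings} forces $i'=i$ and $\kappa(k)=\kappa_i$. Conversely, if $\kappa(k)=\kappa_i$, the term equals $(k_p-x_p^{g,i})\langle c(x^{g,i}),u(k)\rangle\,y_i^2$. Thus we obtain the entry of $F_w$.
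\end{proof}

\subsection{Decomposing the distance}

We now combine the three families. The starting point is the Haar expansion of the indicator function of an interval, as in L\'evy's construction of Brownian motion.

\begin{proposition}\label{prop:cost}
The function $|k-x|$ on $\sX\times\sK$ has cost $O(R^34^R)$.
\end{proposition}

\begin{proof}
\underline{The expansion.} We have $|k-x|=\|\one_{[0,k)}-\one_{[0,x)}\|^2$ in $L^2[0,M]$. For $0\leq r\leq R$, let $\mathsf P_r$ be the orthogonal projection onto the functions that are constant on each interval $[\beta\Lambda^r,(\beta+1)\Lambda^r)$. We split the squared norm according to
$$I=\mathsf P_R+(I-\mathsf P_0)+\sum_{r=0}^{R-1}(\mathsf P_r-\mathsf P_{r+1}).$$
The first projection contributes $(k-x)^2/M$. The second contributes $\frac14$, because $k$ is an integer and $x$ is a half-integer.

The function $(\mathsf P_r-\mathsf P_{r+1})\one_{[0,z)}$ is supported on the interval of length $\Lambda^{r+1}$ that contains $z$. The normalized indicators of its $\Lambda$ subintervals are orthonormal. In this basis, the function is the projection of
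$$v=\Lambda^{r/2}\,\big(\underbrace{1,\dots,1}_{z_r},\tau_r(z),0,\dots,0\big)\in\R^\Lambda$$
onto the orthogonal complement of $(1,\dots,1)$. Since $1\leq z_r\leq\Lambda-2$, the component of $v$ along $(1,0,\dots,0,-1)/\sqrt2$ is the constant $\sqrt{\Lambda^r/2}$. Let $b_r(z)$ be the projection of $v$ onto the orthogonal complement of both of these vectors. Put
$$G_r=2\langle b_r(k),b_r(x)\rangle,\qquad\omega_0=0,\qquad\omega_r=\Lambda^{r-1}/2\quad\text{for }r\geq1 .$$
The constant component at scale $r$ contributes $\Lambda^r(1-E_{r+1,R})$, which is zero for $r=R-1$. Therefore
\begin{equation}\label{eq:haar}
|k-x|=\frac{(k-x)^2}M+\frac14+\sum_{r=0}^{R-1}\Big(\|b_r(k)\|^2+\|b_r(x)\|^2-G_rE_{r+1,R}+2\omega_r(1-E_{r,R})\Big).
\end{equation}
For fixed $x$, the function $G_r$ depends only on $k_r$ and $\tau_r(k)$, and it is affine in $\tau_r(k)$. For all digits and all fractional parts in $[0,1]$ we have $\|b_r\|^2\leq\Lambda^{r+1}/4$, and so $|G_r|\leq\Lambda^{r+1}/2$.

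\smallskip
\underline{The summands.} Put
$$J_r=\min(R,r+24),\qquad P_r=\min(R,2r+24),\qquad\eta_p=\Lambda^{p-8},\qquad\omega_*=\frac1{4R^2}.$$
We define a function $w_*$, functions $w_r$ for $1\leq r<R$, and functions $w_{r,p}$ for $r\geq0$ and $P_r\leq p<R$:
\begin{align*}
w_*&=\frac{(k-x)^2}M+\gamma+\sum_{r=0}^{R-1}\big(\|b_r(k)\|^2+\|b_r(x)\|^2-G_rE_{r+1,J_r}\big),\\
w_r&=2\omega_r(1-E_{r,P_r})+\sum_{p=r}^{P_r-1}\eta_p(k_p-x_p)^2+\Big[G_r(E_{r+1,J_r}-E_{r+1,P_r})-\nu_r\eta_r(k_r-x_r)^2\Big],\\
w_{r,p}&=\omega_*+\eta_p(k_p-x_p)^2+\Big[G_r(E_{r+1,p}-E_{r+1,p+1})+2\omega_r(E_{r,p}-E_{r,p+1})\Big].
\end{align*}
Here $\gamma$ is $\frac14$ minus $\omega_*$ times the number of functions $w_{r,p}$, so $\gamma\geq0$. The integer $\nu_p$ counts the occurrences of $\eta_p(k_p-x_p)^2$ outside the square brackets. There is at most one occurrence for each $r$, so $\nu_p\leq R$. Also $\nu_0=0$.

In the sum of all these functions, the terms $\eta_p(k_p-x_p)^2$ cancel. The terms containing $G_r$ telescope to $-G_rE_{r+1,R}$; for $r=0$ this uses $J_0=P_0$. The terms containing $\omega_r$ telescope to $2\omega_r(1-E_{r,R})$. By~\eqref{eq:haar}, the sum is $|k-x|$. It remains to bound the cost of each summand.

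\smallskip
\underline{The function $w_*$.} The $r$-th term of its sum is the squared distance between the vectors $\e_{(z_{r+1},\dots,z_{J_r-1})}\otimes b_r(z)$ for $z=k$ and $z=x$. These vectors have dimension $\Lambda^{J_r-r}\leq N$. The first two terms of $w_*$ need one more coordinate each. By Lemma~\ref{lem:distance}, the cost is $O(R)$.

\smallskip
\underline{The functions $w_r$.} We apply Lemma~\ref{lem:short} with $P=P_r$ and $\omega=\omega_r$. The bracket in $w_r$ depends on $k$ only through $(k_r,\dots,k_{P-1})$ and $\tau_r(k)$, and it is affine in $\tau_r(k)$. It vanishes when $E_{r,P}=1$. Hence it is the sum of the functions $f_p$, where $f_p$ is its restriction to the pairs for which $p$ is the largest index below $P$ with $k_p\neq x_p$.

For fixed $x$, there are at most $\Lambda^{p-r+1}$ such digit strings. On these, the second term of the bracket has absolute value at most $R\Lambda^{r-6}$. The first term is nonzero only if $p\geq J_r=r+24$ and the $23$ digits $r+1,\dots,r+23$ agree with those of $x$. This leaves at most $\Lambda^{p-r-22}$ strings. So the left side of~\eqref{eq:shortbound} is at most
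$$2\Lambda^{p-r+1}R^2\Lambda^{2r-12}+2\Lambda^{p-r-22}\,\frac{\Lambda^{2r+2}}4\ \leq\ \frac{\Lambda^{p+r-10}}2\ =\ \frac{\omega_r\eta_p}\Lambda .$$
Thus $w_r$ has cost $O(R)$.

\smallskip
\underline{The functions $w_{r,p}$.} Since $P_r\leq p<R$, we have $p\geq2r+24$. The bracket in $w_{r,p}$ equals
$$E_{r+1,p}\,\one[k_p\neq x_p]\,\big(G_r+2\omega_r\one[k_r=x_r]\big).$$
Let $u(k)=\e_{k_r}\otimes\e_{k_p}\otimes\theta(\tau_r(k))$. The bracket can then be written as $E_{r+1,p}\,(k_p-x_p)\langle c(x),u(k)\rangle$, where $c(x)$ has at most $2\Lambda^2$ nonzero entries, each of absolute value at most $\Lambda^{r+1}$. We have
$$\|c(x)\|^2\leq2\Lambda^{2r+4}\leq2\Lambda^{p-20}\leq\omega_*\eta_p/\Lambda^{10}.$$
By Lemma~\ref{lem:long}, the cost of $w_{r,p}$ is $O(R\,4^R)$. There are at most $R^2$ of these functions, and the proposition follows.
\end{proof}

We can now remove the restrictions on $x$ and $k$ and state the main result of the section.

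\begin{theorem}\label{thm:instances}
Let $R,M,N$ be as in~\eqref{eq:parameters}. Consider $N$ instances with at most $M/2$ wires each. Let $F$ be the matrix whose rows are the arrays of half-integers $x^{g,i}$, whose columns are the triples $(g,s,k)$ with $k\in\{0,\dots,M-1\}$, and whose entries are $\sum_i\varphi(x^{g,i};s_i,k)$. Then
$$\rpsd(F)=O(R^3\,8^R\,NM).$$
\end{theorem}

\begin{proof}
A wire with value $M+\frac12$ and bit $0$ contributes nothing, so we may assume that each instance has exactly $M/2$ wires. The set $\{0,\dots,M-1\}$ is the union of the $2^R$ translates
$$\sK+\sum_{r}(\epsilon_r\Lambda/2-2)\Lambda^r,\qquad\epsilon\in\{0,1\}^R .$$
The function $\varphi$ is unchanged when $x$ and $k$ are translated together. Hence it suffices to bound the psd rank of the columns with $k\in\sK$ by $O(R^34^RNM)$.

By~\eqref{eq:move}, moving all values into the interval $[\min\sX,\max\sX]$ leaves a remainder of nonnegative rank at most $NM$. Let $x\notin\sX$ be a half-integer in this interval, and let $x'<x<x''$ be its neighbors in $\sX$. No $k\in\sK$ lies between $x'$ and $x''$, since otherwise $x'=k-\frac12$ and $x''=k+\frac12$. So $\varphi(\,\cdot\,;s,k)$ is affine on $[x',x'']$ for every $k\in\sK$. Consequently, every row is a convex combination of rows whose values all lie in $\sX$. By~\eqref{eq:phi}, those rows form the matrix $F_{|k-x|}$, and Proposition~\ref{prop:cost} applies.
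\end{proof}

\begin{corollary}\label{cor:products}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $n\geq2$ and $m\geq n^\varepsilon$, the product $\Pi_n^m$ of $m$ permutahedra satisfies
$$m(n-1)<\rpsd(\Pi_n^m)\leq C_\varepsilon\,mn .$$
\end{corollary}

\begin{proof}
The lower bound is the dimension. For the upper bound we may assume that $n$ is large in terms of $\varepsilon$. Let $R=\lceil25/\varepsilon\rceil$, and let $\Lambda$ be the least power of two with $\Lambda^R\geq2n$. Then~\eqref{eq:parameters} holds, $M\leq2^{R+1}n$, and $N\leq n^\varepsilon\leq m$. Each facet of the product comes from one factor. Divide the factors into $\lceil m/N\rceil\leq 2m/N$ groups of size at most $N$, and apply~\eqref{eq:slack} and Theorem~\ref{thm:instances} to each group.
\end{proof}

\section{The permutahedron}\label{sec:main}

To apply Theorem~\ref{thm:instances} to $\Pi_n$, we would like to route the values into $N$ blocks of consecutive values using $O(n\log N)$ comparators. This cannot be done exactly. By a theorem of Alekseev, even separating the smaller half of the values from the larger half takes $\Omega(n\log n)$ comparators~\cite[Section~5.3.4]{Knuth}. However, it can be done for almost all wires. The remaining wires are then collected by a deep network, whose remainders turn out to have psd rank $O(n)$.

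\subsection{Matrices with almost constant rows}

\begin{lemma}\label{lem:sparse}
Let $J\geq2$ and $\ell,P\geq1$ be integers, let $A\geq1$, and suppose that $A\ell P^3\leq J$. Let $F$ be a matrix with $J$ columns and entries in $[0,A]$, in which each row has at most $\ell$ entries different from $1$. Then $\rpsd(F)=O(J\log J/P)$.
\end{lemma}

\begin{proof}
Distribute the columns among $P^2$ cells $(\alpha,\beta)\in[P]^2$, with at most $f=\lceil J/P^2\rceil$ columns in each cell. Put $\delta^2=1/(8AP)$, and note that $AP\ell\leq f$. By two applications of Lemma~\ref{lem:rip}, there are unit vectors $u_1,\dots,u_J\in\R^h$ with $h=O(f\log J)$ and the following properties:
\begin{itemize}
\item every set of at most $2f$ of them has Gram matrix within $\frac12$ of the identity;
\item every set of at most $\ell+1$ of them has Gram matrix within $\delta$ of the identity.
\end{itemize}
We work in the space of tuples $(z_1,\dots,z_P,z'_1,\dots,z'_P)$ of vectors in $\R^h$. Its dimension is $2Ph=O(J\log J/P)$. A column $j$ in the cell $(\alpha,\beta)$ gets the tuple with $z_\alpha=z'_\beta=u_j$ and zeros elsewhere.

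Fix a row $(a_1,\dots,a_J)$ and let $U=\{j:a_j\neq1\}$. Every $z\in\R^h$ has a unique expression
$$z=z^\perp+\sum_{i\in U}\gamma_i(z)u_i,$$
where $z^\perp$ is orthogonal to the $u_i$ with $i\in U$. Put
$$Q(z)=\|z^\perp\|^2+\sum_{i\in U}a_i\gamma_i(z)^2 .$$
For $j\in U$ we have $u_j^\perp=0$ and $Q(u_j)=a_j$. For $j\notin U$, the vector $(\langle u_i,u_j\rangle)_{i\in U}$ has norm at most $\delta$. The inverse Gram matrix of $U$ has norm at most $2$, so $\|\gamma(u_j)\|^2\leq4\delta^2$ and $1-\|u_j^\perp\|^2\leq2\delta^2$. Thus the error $\rho_j=1-Q(u_j)$ satisfies $|\rho_j|\leq4A\delta^2=1/(2P)$.

Consider the columns $j\notin U$ in one cell $(\alpha,\beta)$. The Gram matrix of their vectors $u_j^\perp$ is a Schur complement of the Gram matrix of at most $2f$ of the $u_i$. Hence its eigenvalues are at least $\frac12$. Let $(v_j)$ be the basis dual to $(u_j^\perp)$ in their span, and put $X_{\alpha\beta}=\sum_j\rho_jv_jv_j^T$. Then
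$$\langle u_j^\perp,X_{\alpha\beta}u_j^\perp\rangle=\rho_j\qquad\text{and}\qquad\|X_{\alpha\beta}\|\leq2\max_j|\rho_j|\leq1/P .$$
The block matrix $(X_{\alpha\beta})$ therefore has norm at most $1$. It follows that the form
$$\frac12\sum_\alpha Q(z_\alpha)+\frac12\sum_\beta Q(z'_\beta)+\sum_{\alpha,\beta}\big\langle z_\alpha^\perp,X_{\alpha\beta}(z'_\beta)^\perp\big\rangle$$
is psd. Its value on the tuple of column $j$ is $a_j$.
\end{proof}

\subsection{Approximate sorting}

Sorting with few misplaced wires is the basic idea of~\cite{AKS}. For the version that we need, two rounds of sorting small groups are enough.

\begin{lemma}\label{lem:nearsort}
Let $2\leq b\leq n$ be powers of two. There are a network of $O(n\log b)$ comparators on $n$ wires and numbers $\mu_w$ with the following properties. Each of the numbers $0,\frac nb,\dots,(b-1)\frac nb$ occurs as $\mu_w$ for exactly $n/b$ wires. If the input is a permutation of $(\frac12,\dots,n-\frac12)$, then the output values satisfy
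$$\sum_w|x_w-\mu_w|=O(n^2b^{-1/3}).$$
\end{lemma}

\begin{proof}
Divide the wires into groups of size $b$ and sort each group. For every threshold $\vartheta$, the wires with values below $\vartheta$ now form an initial segment of each group. There are $(b+1)^{n/b}$ sets $U$ of this form.

Next, divide the wires into new groups $B$ of size $b$ according to a uniformly random permutation. Put
$$\Delta(U)=\sum_B\big|\,|U\cap B|-b|U|/n\,\big| .$$
Each $|U\cap B|$ has variance at most $b$, so the expectation of $\Delta(U)$ is at most $n/\sqrt b$. A transposition changes $\Delta(U)$ by at most $2$. By Azuma's inequality, $\Delta(U)$ exceeds its expectation by $t$ with probability at most $\exp(-t^2/(8n))$. Take $t$ to be a large multiple of $nb^{-1/3}$. A union bound then gives a choice of groups with $\Delta(U)=O(nb^{-1/3})$ for all the sets $U$.

Sort each new group, and give its wires the numbers $0,\frac nb,\dots,(b-1)\frac nb$ in increasing order. In each group the $x_w$ and the $\mu_w$ are in the same order, so
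$$\sum_{w\in B}|x_w-\mu_w|=\int_0^n\big|\#\{w\in B:x_w<\vartheta\}-\#\{w\in B:\mu_w<\vartheta\}\big|\,d\vartheta .$$
Let $U$ be the set that belongs to $\vartheta$ after the first round. Then $|U|$ is within $\frac12$ of $\vartheta$. The first count in the integrand is $|U\cap B|$, and the second is within $2$ of $b|U|/n$. The integrands therefore sum to at most $\Delta(U)+2n/b=O(nb^{-1/3})$.
\end{proof}

\subsection{A small semidefinite lift}

We are now ready to prove our main result.

\begin{theorem}\label{thm:main}
The permutahedron satisfies $\rpsd(\Pi_n)=O(n\log n/\log\log n)$.
\end{theorem}

\begin{proof}
The slack matrix of $\Pi_n$ is a submatrix of that of $\Pi_{n+1}$, so we may assume that $n$ is a large power of two. Let $R=\lfloor\frac15\log\log n\rfloor$, and let $\Lambda$ be the least power of two with $\Lambda^{R+24}\geq12n$. Put
$$M=\Lambda^R,\qquad N=\Lambda^{24},\qquad m=n/N,\qquad t=n/N^4 .$$
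We have $\log\Lambda=\Theta(\log n/R)$. Hence $\Lambda$ exceeds every fixed power of $\log n$, condition~\eqref{eq:parameters} holds, and $N^{18}\leq n$. Moreover, $M\geq12m$ and $NM=O(2^Rn)$. We transform the sum~\eqref{eq:slack} in steps and bound the psd rank of each remainder.

\smallskip
\underline{Forming blocks.} Apply the network of Lemma~\ref{lem:nearsort} with $b=N^{18}$. By~\eqref{eq:comparator}, the remainder has nonnegative rank $O(n\log N)=O(n\log n/R)$.

For $0\leq j<N$, let $I_j$ be the block of the $m$ output wires with $jm\leq\mu_w<(j+1)m$. Call a wire $w\in I_j$ {\em stray} if its value lies outside $[(j-1)m,(j+2)m]$. Such a wire has $|x_w-\mu_w|\geq m$. So for every row, the number of stray wires is $O(n/N^5)$, which is at most $t$.

For a column with $|S|=k$, put $g=\lfloor k/m\rfloor$. We leave the blocks with $|j-g|\leq2$ as they are. We apply an upward procedure to the blocks with $j\leq g-3$, and a downward procedure to those with $j\geq g+3$. The values and coefficients that arise within either procedure depend only on the row. The column determines the bits, and which procedure is used for each block.

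\smallskip
\underline{Collecting the stray wires.} Fix a sorting network on $m$ wires with $D\leq\log^2n$ layers of $m/2$ comparators, and put $\omega=m/D$. The upward procedure for $I_j$ uses the thresholds
$$a_l=(j+2)m-\tfrac12+l\omega,\qquad0\leq l\leq D .$$
They are all less than $k$ when $j\leq g-3$.

First replace each value $x$ by $\max(x,a_0)$. By~\eqref{eq:move}, the remainder has nonnegative rank at most $m$. Every wire that is not stray now carries $a_0$. Then, for $l=1,\dots,D$, replace each value $x$ by $\max(x,a_l)$ and apply layer $l$ of the network. After step $l$, the number of wires with value different from $a_l$ is at most the number of stray wires in $I_j$.

Consider a comparator of layer $l$ on the wires $v,w$. Suppose that their values were raised in this step by $\rho_v,\rho_w\in[0,\omega]$. The remainder on these two wires is $\rho_v(1-s_v)+\rho_w(1-s_w)$ plus the expression~\eqref{eq:comparator}. This is a linear combination of the three numbers
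\begin{equation}\label{eq:features}
\omega(1-s_v)s_w,\qquad\omega\,s_v(1-s_w),\qquad2\omega(1-s_v)(1-s_w).
\end{equation}
All values lie in $[0,n]$, so the coefficients lie in $[0,A]$ with $A=2n/\omega=2ND$. If both wires carried $a_{l-1}$ before the step, then all three coefficients are equal to $1$. For columns that do not use the procedure, we set the numbers~\eqref{eq:features} to zero.

At the end of the procedure the block is sorted, and all its values are half-integers. We call its top $t$ wires {\em special}. The other wires carry the fixed value $a_D$, so their contribution depends only on the column.

The downward procedure is symmetric. It replaces $x$ by $\min(x,(j-1)m+\frac12-l\omega)$, and these thresholds are greater than $k$ when $j\geq g+3$. The third number in~\eqref{eq:features} becomes $2\omega s_vs_w$, and the bottom $t$ wires are special.

We now add up the contributions of all blocks and both procedures. The initial replacements have nonnegative rank at most $2n$. The final wires that are not special have nonnegative rank at most $1$. There are at most $J=3nD$ numbers of the form~\eqref{eq:features}, and in each row at most $\ell=6Dt$ of their coefficients differ from $1$. For $P=\log^3n$ we have
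$$A\ell P^3=12D^2P^3n/N^3\leq J .$$
By Lemma~\ref{lem:sparse}, the matrix of coefficients has psd rank $O(J\log J/P)=O(n)$. The total remainder from the layers is a matrix whose columns are nonnegative combinations of the columns of the coefficient matrix. So it also has psd rank $O(n)$.

\smallskip
\underline{The remaining wires.} What is left is the sum of $\varphi(x_w;s_w,k)$ over the wires of the blocks with $|j-g|\leq2$ and the special wires of the other blocks. These are at most $5m+Nt\leq6m\leq M/2$ wires. Their values are half-integers that depend only on the row and on $g$. Regard them as the wires of instance $g$, and subtract $gm$ from their values and from $k$. Since $0\leq k-gm<M$, Theorem~\ref{thm:instances} bounds the psd rank of this part by
$$O(R^38^RNM)=O(R^316^Rn).$$

Altogether,
$$\rpsd(\Pi_n)=O\Big(\frac{n\log n}R+R^316^Rn\Big).$$
Since $16^R\leq(\log n)^{4/5}$, the first term dominates.
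\end{proof}

\begin{remark}
Theorem~\ref{thm:main} is an asymptotic statement: the constants are very large, and several ingredients are chosen at random. By~\cite{Bhardwaj,FS}, any lifts of this size must have blocks of unbounded size and vertex factors of unbounded rank. We do not know whether $\rpsd(\Pi_n)=O(n)$. By Corollary~\ref{cor:products}, no lower bound on psd rank that is additive over products of polytopes can rule this out.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, Sorting in $c\log n$ parallel steps, {\em Combinatorica} 3 (1983), 1--19.

\bibitem{AMS} N.~Alon, A.~Moitra and B.~Sudakov, Nearly complete graphs decomposable into large induced matchings and their applications, {\em J. Eur. Math. Soc.} 15 (2013), 1575--1596.

\bibitem{Batcher} K.~E.~Batcher, Sorting networks and their applications, {\em Proc. AFIPS Spring Joint Computer Conference} (1968), 307--314.

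\bibitem{Behrend} F.~A.~Behrend, On sets of integers which contain no three terms in arithmetical progression, {\em Proc. Natl. Acad. Sci. USA} 32 (1946), 331--332.

\bibitem{Bhardwaj} A.~Bhardwaj, Rank-sensitive vertex bounds for semidefinite lifts, arXiv:2610.04498 (2026).

\bibitem{FGPRT} H.~Fawzi, J.~Gouveia, P.~A.~Parrilo, R.~Z.~Robinson and R.~R.~Thomas, Positive semidefinite rank, {\em Math. Program.} 153 (2015), 133--177.

\bibitem{FS} H.~Fawzi and M.~Safey El Din, A lower bound on the positive semidefinite rank of convex bodies, {\em SIAM J. Appl. Algebra Geom.} 2 (2018), 126--139.

\bibitem{FSP} H.~Fawzi, J.~Saunderson and P.~A.~Parrilo, Sparse sums of squares on finite abelian groups and improved semidefinite lifts, {\em Math. Program.} 160 (2016), 149--191.

\bibitem{FMPTW} S.~Fiorini, S.~Massar, S.~Pokutta, H.~R.~Tiwary and R.~de Wolf, Linear vs.\ semidefinite extended formulations: exponential separation and strong lower bounds, {\em Proc. STOC} (2012), 95--106.

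\bibitem{FL} J.~Fox and P.-S.~Loh, On a problem of Erd\H{o}s and Rothschild on edges in triangles, {\em Combinatorica} 32 (2012), 619--628.

\bibitem{Goemans} M.~X.~Goemans, Smallest compact formulation for the permutahedron, {\em Math. Program.} 153 (2015), 5--11.

\bibitem{GPT} J.~Gouveia, P.~A.~Parrilo and R.~R.~Thomas, Lifts of convex sets and cone factorizations, {\em Math. Oper. Res.} 38 (2013), 248--264.

\bibitem{GRT} J.~Gouveia, R.~Z.~Robinson and R.~R.~Thomas, Polytopes of minimum positive semidefinite rank, {\em Discrete Comput. Geom.} 50 (2013), 679--699.

\bibitem{Knuth} D.~E.~Knuth, {\em The Art of Computer Programming, Vol.~3: Sorting and Searching}, 2nd ed., Addison-Wesley, 1998.

\bibitem{KRR} K.~Kubjas, E.~Robeva and R.~Z.~Robinson, Positive semidefinite rank and nested spectrahedra, arXiv:1512.08766 (2015).

\bibitem{LRS} J.~R.~Lee, P.~Raghavendra and D.~Steurer, Lower bounds on the size of semidefinite programming relaxations, {\em Proc. STOC} (2015), 567--576.

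\bibitem{RS} I.~Z.~Ruzsa and E.~Szemer\'edi, Triple systems with no six points carrying three triangles, in {\em Combinatorics (Keszthely, 1976), Vol.~II}, North-Holland, 1978, 939--945.

\bibitem{Szusterman} M.~Szusterman, Markovian protocols and an upper bound on the extension complexity of the matching polytope, arXiv:2602.11382 (2026).

\bibitem{Vershynin} R.~Vershynin, Introduction to the non-asymptotic analysis of random matrices, in {\em Compressed Sensing: Theory and Applications}, Cambridge University Press, 2012, 210--268.

\bibitem{Yannakakis} M.~Yannakakis, Expressing combinatorial optimization problems by linear programs, {\em J. Comput. System Sci.} 43 (1991), 441--466.

\end{thebibliography}

\end{document}
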